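\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\ep{\varepsilon}
\def\gl{\underline{\gamma}}
\def\gu{\overline{\gamma}}

\title{\large\bf POSSIBLE RATES IN THE \\ CENTRAL LIMIT THEOREM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Delta_n$ be the Kolmogorov distance between the law of a normalized sum of $n$ i.i.d. random variables and its Edgeworth correction of high order. We determine, up to logarithmic changes of $n$, which sequences of at most polynomial decay occur as $\Delta_n$. For discrete summands, the only restriction is that $\sqrt n\,\Delta_n$ does not increase. For summands with a continuous component there is exactly one more: infinitely often, $\Delta_n$ must drop by the factor $\sqrt n$ between $n$ and $n\log^q n$. In particular, an exact power rate forces the law to be discrete. We find all pairs of lower and upper exponents of $\Delta_n$ for each rational rank of the support, and bound them sharply in terms of the Hausdorff and packing dimensions. Unless the law is commensurable, Esseen's bound $o(1/\sqrt n)$ improves to $O(\sqrt{\log n}/n)$ along a subsequence, and this is optimal.
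\end{abstract}

\section{Introduction}

Let $X_1,X_2,\dots$ be independent copies of a random variable $X$ with distribution $F$ and characteristic function $f$. We assume that $\E X=0$ and $\E X^2=\sigma^2>0$, write $\beta_s=\E\,|X|^s$, and denote by $F_n$ the distribution function of $(X_1+\dots+X_n)/(\sigma\sqrt n)$. If $\beta_{m+1}<\infty$ for an integer $m\ge3$, one may compare $F_n$ with the Edgeworth correction
$$
\Phi_m(x)=\Phi(x)+\varphi(x)\sum_{k=1}^{m-2}Q_k(x)\,n^{-k/2}.
$$
Here $\Phi$ and $\varphi$ are the standard normal distribution function and density, and $Q_k$ are the usual polynomials built from the cumulants of $X$ (cf. [P], [B-RR]). Our subject is the error
$$
\Delta_{n,m}=\sup_x|F_n(x)-\Phi_m(x)|.
$$

Two cases are classical. For lattice distributions the error has exact order $n^{-1/2}$, whereas Cram\'er's condition $\limsup_{t\to\infty}|f(t)|<1$ gives
\[
\Delta_{n,m}=O\big(n^{-(m-1)/2}\big). \tag{1.1}
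\]
For all remaining distributions, Esseen [E] proved that
\[
\Delta_{n,3}=o\big(n^{-1/2}\big). \tag{1.2}
\]
Polynomial relaxations of Cram\'er's condition were studied by Breuillard [Br] and by Angst and Poly [A-P]. Bobkov [Bo1] showed that, for $p\ge2$ and up to logarithmic factors on both sides, $\Delta_{n,3}=O(n^{-1/2-1/p})$ is equivalent to $1/(1-|f(t)|)=O(t^p)$. Bounds for almost all members of parametric families are given in [Bo2] and by Dolgopyat and Fernando [D-F]. The latter also found the limit law of the error at a fixed point for distributions with finitely many randomly chosen atoms.

Esseen related the size of the error to the arithmetic of the atoms. However, as stressed in [Bo1], many singular continuous laws also violate Cram\'er's condition. The results above do not say which sequences actually occur as $\Delta_{n,m}$, or whether these two kinds of laws produce the same ones. Can a continuous law have an error of exact order $n^{-3/4}$, for example? We will see that it cannot, and that no other power is possible either once $m$ is large.

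Suppose that all moments of $X$ are finite, and introduce the exponents
\[
\gl=\sup_m\,\liminf_{n\to\infty}\frac{\log(1/\Delta_{n,m})}{\log n},\qquad
\gu=\sup_m\,\limsup_{n\to\infty}\frac{\log(1/\Delta_{n,m})}{\log n}. \tag{1.3}
\]
Thus $\frac12\le\gl\le\gu\le\infty$, and the theorem of [Bo1] concerns $\gl$.

Call a positive function $\ep$ on $[1,\infty)$ {\it admissible} if $\sqrt x\,\ep(x)$ is non-increasing, and $\ep(x)\ge x^{-A}$ for some $A$ and all large $x$. We say that $F$ {\it has rate} $\ep$ if, for every sufficiently large $m$, there is $q>0$ such that
\[
\ep\big(n\log^q n\big)\le\Delta_{n,m}\le\ep\big(n\log^{-q}n\big)\quad\text{for all large } n. \tag{1.4}
\]
For $\ep(x)=x^{-\gamma}$, this means that the error is $n^{-\gamma}$ up to logarithmic factors. Every distribution with $\gu<\infty$ has an admissible rate (Proposition 2.2).

\vskip4mm
{\bf Theorem 1.1.} {\sl Every admissible function $\ep$ is the rate of a bounded distribution concentrated on the rationals. Moreover, the following properties are equivalent:

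$a)$ $\ep$ is the rate of a distribution which is not purely discrete;

$b)$ $\ep$ is the rate of a bounded symmetric continuous distribution;

$c)$ for some $q>0$ and for arbitrarily large $x$,
\[
\ep\big(x\log^q x\big)\le\frac{\ep(x)}{\sqrt x}. \tag{1.5}
\]
}

So, if $F$ has a continuous component and $\gu<\infty$, the error collapses infinitely often: a logarithmic increase of the sample size gains a whole order of the Edgeworth expansion.

A weaker oscillation is forced for discrete laws. Define the {\it rank} of $F$ as the least $r$ such that $F$ is concentrated on a set $x_0+\Q y_1+\dots+\Q y_r$, and put $r=\infty$ if there is no such set. Laws of rank one will be called commensurable. They include all lattice laws, while every law with a continuous component has infinite rank.

\vskip4mm
{\bf Theorem 1.2.} {\sl Let $1\le r\le\infty$, and put $a=2\gl-1$, $b=2\gu-1$. As $F$ runs over the distributions of rank $r$ with finite moments, $(a,b)$ runs exactly over those pairs $0\le a\le b\le\infty$ which, in case $r\ge2$ and $b<\infty$, satisfy $b\ge1$ and
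\[
b\,\ge\,1+\frac ab+\dots+\Big(\frac ab\Big)^{r-2}. \tag{1.6}
\]
For $r=\infty$ the condition reads $\gu\ge\gl+\frac12$, and all such pairs are attained by continuous distributions.}

\vskip4mm
{\bf Corollary 1.3.} {\sl Suppose that $\Delta_{n,m}=n^{-\gamma+o(1)}$ for some $\gamma<\infty$ and all large $m$. Then $F$ is purely discrete, of rank $r\le2\gamma$. If $F$ has finitely many atoms, then $\gamma=r/2$.}

\vskip4mm
For singular laws, the exponents are also constrained by the geometry of $F$. The Hausdorff and packing dimensions of $F$ are defined as the infima of the corresponding dimensions of Borel sets of full measure.

\vskip4mm
{\bf Theorem 1.4.} {\sl Let $F$ have finite moments and not be purely discrete. If its Hausdorff dimension is $d$ and its packing dimension is $D$, then
\[
\gu\,\ge\,\gl+\frac1{2(1-D)},\qquad\text{and}\qquad
\gl\,\ge\,\frac D{2(D-d)}\quad\text{if } D>0, \tag{1.7}
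\]
where $1/0=\infty$. For any $0\le d<D<1$, both bounds are attained by one distribution with these dimensions.}

\vskip4mm
In particular, (1.1) holds for all $m$ as soon as $d=D>0$, although this does not imply Cram\'er's condition.

Our last result needs only the fourth moment. The examples in [Bo1] show that no power of $n$ can be gained in (1.2) for all $n$, even in rank two. Along a subsequence, however, one almost reaches (1.1).

\vskip4mm
{\bf Theorem 1.5.} {\sl If $\beta_4<\infty$ and $F$ is not commensurable, then
\[
\liminf_{n\to\infty}\ \frac n{\sqrt{\log n}}\ \Delta_{n,3}<\infty. \tag{1.8}
\]
This lower limit is zero when $r\ge3$, and it is positive for some distributions of rank $2$.}

\vskip4mm
These statements have number-theoretic ancestors. Let $X=\pm1\pm\alpha_1\pm\dots\pm\alpha_{r-1}$ with independent signs. Then $1/a$ and $1/b$ are the ordinary and uniform exponents of simultaneous approximation to the $\alpha_i$, and (1.6) is the inequality of Marnat and Moshchevitin [M-M], due to Jarn\'ik for $r=3$. It cannot simply be applied to a few atoms of a general $F$, since the remaining mass changes both exponents. We adapt instead the product inequality of Nguyen, Po\"els and Roy [N-P-R]. Theorem 1.5 is a counterpart of Khinchine's theorem that no irrational number is singular, and of its complement by Jarn\'ik (see the survey [Mo]).

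The step that detects a continuous component adapts a countability argument from the theory of Pisot numbers, cf. [Sa] and also [Eg]. Its counting version, used for Theorem 1.4, is known for Bernoulli convolutions as the Erd\H os--Kahane argument [P-S-S].

Here is the plan. Section 2 expresses the error through the almost periods of $|f|$, by the method of [Bo1]. The two directions of Theorem 1.1 occupy Sections 3 and 4. Inequality (1.6) is derived in Section 5, and Section 6 provides the examples for Theorem 1.2. Theorems 1.4 and 1.5 are proved in Sections 7 and 8.

\section{Berry-Esseen inequality and almost periods}

We write $[x]$ for the integer part of $x$ and $\|x\|$ for its distance to $\Z$. Positive constants $c,C$ may depend on $F$ and on other fixed parameters. Let $X'$ be an independent copy of $X$, and put
$$
Y=X-X',\qquad \rho(t)=\big(\E\,\|tY\|^2\big)^{1/2}.
$$
The function $\rho$ is continuous. Since $1-|f(2\pi t)|^2=2\,\E\sin^2(\pi tY)$, we have
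\[
8\rho(t)^2\le1-|f(2\pi t)|^2\le2\pi^2\rho(t)^2. \tag{2.1}
\]
Fix $t_0>0$ such that $\rho>0$ on $(0,t_0]$. The first almost period of accuracy $1/s$ is
$$
T(s)=\min\{t\ge t_0:\ \rho(t)\le1/s\},\qquad \min\emptyset=\infty.
$$
This function is non-decreasing, and for large $s$ it does not depend on $t_0$. It tends to infinity when $F$ is non-lattice. Put
\[
a=\liminf_{s\to\infty}\frac{\log T(s)}{\log s},\qquad
b=\limsup_{s\to\infty}\frac{\log T(s)}{\log s}. \tag{2.2}
\]
By monotonicity, these limits may be computed along any sequence $s_k\to\infty$ with $\log s_{k+1}/\log s_k\to1$. Proposition 2.2 below shows that the notation agrees with Theorem 1.2.

\vskip4mm
{\bf Lemma 2.1.} {\sl Let $\beta_{m+1}<\infty$ and $s_n=\sqrt{n/(m\log n)}$. For all large $n$,
\[
\Delta_{n,m}\,\le\,Cn^{-(m-1)/2}+\frac C{\sqrt n\ T(s_n)}, \tag{2.3}
\]
\[
\Delta_{n,m}\,\log^{1/2}\Big(e+\frac1{\Delta_{n,m}}\Big)\,\ge\,\frac c{\sqrt n\ T(\sqrt n)}. \tag{2.4}
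\]
}

{\bf Proof.} Let $f_n$ and $g_m$ be the Fourier-Stieltjes transforms of $F_n$ and $\Phi_m$. Uniformly in $n$, the derivative $\Phi_m'$ is bounded and $|g_m(t)|\le Ce^{-t^2/4}$. We use the smoothing inequality
$$
\Delta_{n,m}\le C\int_0^L\frac{|f_n(t)-g_m(t)|}t\,dt+\frac CL\qquad(L>0)
$$
and the standard estimate
$$
|f_n(t)-g_m(t)|\le Cn^{-(m-1)/2}\,|t|\,e^{-ct^2}\qquad(|t|\le c\sqrt n),
$$
cf. [P], Chapters V--VI, and [B-RR], Section 9. Take $L=2\pi\sigma\sqrt n\,\min\{T(s_n),n^m\}$. We may assume $t_0$ so small that the last estimate applies for $0\le t\le2\pi\sigma\sqrt n\,t_0$. This range contributes $O(n^{-(m-1)/2})$ to the integral. For $t_0\le t<T(s_n)$, (2.1) gives
$$
|f(2\pi t)|^n\le e^{-4n\rho(t)^2}\le n^{-4m}.
$$
Hence the rest of the integral is $O(n^{-4m}\log n)$, and (2.3) follows.

For the lower bound, recall Proposition 4.1 of [Bo1]. Let $G$ be a function of bounded variation such that $|G(-x)|$ and $|1-G(x)|$ do not exceed $Ae^{-x^2/B}$ for $x\ge0$. If a distribution function has the same second moment as $G$ and lies at uniform distance $\Delta$ from $G$, then their Fourier-Stieltjes transforms differ at $t$ by at most
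$$
C_{A,B}\,|t|\,\Delta\log^{1/2}(e+1/\Delta).
$$
This applies to $F_n$ and $\Phi_m$, with $A,B$ independent of $n$. Assuming $T(\sqrt n)<\infty$, take $t=2\pi\sigma\sqrt n\,T(\sqrt n)$. Then $|f_n(t)|\ge(1-2\pi^2/n)^{n/2}\ge c$ by (2.1), while $g_m(t)\to0$. This yields (2.4). \qed

\vskip4mm
Call two admissible functions $\ep,\ep'$ {\it equivalent} if, for some $q>0$ and all large $x$,
$$
\ep(x\log^qx)\le\ep'(x)\le\ep(x\log^{-q}x).
$$
This is an equivalence relation. By (1.4), the rates of $F$, if there are any, form one equivalence class. Note that
\[
\ep(\lambda x)\le\lambda^{-1/2}\,\ep(x)\qquad(\lambda\ge1), \tag{2.5}
\]
so constant and logarithmic factors in the values of $\ep$ may be absorbed in its argument.

\vskip4mm
{\bf Proposition 2.2.} {\sl If all moments of $F$ are finite, then $\gl=(1+a)/2$ and $\gu=(1+b)/2$. The distribution $F$ has an admissible rate if and only if $b<\infty$, and then one such rate is
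$$
\ep_F(x)=\frac1{\sqrt x\ T(\sqrt x)}.
$$
}

{\bf Proof.} By Lemma 2.1, the lower limit in (1.3) lies between $\min\{\frac{m-1}2,\frac{1+a}2\}$ and $\frac{1+a}2$. The same holds for the upper limit, with $b$ in place of $a$. This proves the first assertion, and shows that (1.4) implies $b<\infty$.

Let $b<\infty$, so that $\ep_F$ is admissible, and let $m>b+2$. The second term in (2.3) dominates the first, whence $\Delta_{n,m}\le\ep_F(n\log^{-2}n)$ for large $n$. By (2.4) and (2.5),
$$
\Delta_{n,m}\ge c\,\ep_F(n)/\sqrt{\log n}\ge\ep_F(n\log^2n)
$$
for large $n$ as well. \qed

\section{Infinite convolutions. Sufficiency part in Theorem 1.1}

The function $T$ can be prescribed almost at will. Let $0=j_1\le j_2\le\dots$ be integers. Put $p_0=\frac12$ and, whenever $j_{k+1}>j_k$, choose
\[
p_i=4^{-k}\quad(j_k<i<j_{k+1}),\qquad
4^{-k}\le p_{j_{k+1}}\le\min\Big\{\frac12,\ 4^{\,j_{k+1}-j_k-k}\Big\}. \tag{3.1}
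\]
If the sequence $j_k$ is bounded, the remaining $p_i$ are zero. Let $\eta_i$ be independent, equal to $\pm1$ with probability $p_i/2$ each and to $0$ otherwise. Consider the bounded symmetric random variable
\[
X=\sum_{i\ge0}2^{-i}\eta_i. \tag{3.2}
\]

If $j_k=O(k^2)$ and we make the {\it minimal choice} $p_{j_{k+1}}=4^{-k}$, then $\sum p_i<\infty$, so $X$ is almost surely a dyadic rational. If $\sum p_i=\infty$, the law of $X$ is continuous. Indeed, by L\'evy's theorem [L], the sum of a convergent series of independent variables has no atoms when the product of their largest point masses is zero.

\vskip4mm
{\bf Lemma 3.1.} {\sl For the random variable $(3.2)$ and all $k\ge1$,
\[
\rho(2^{j_k})\le2^{1-k},\qquad
|f(2\pi t)|\le1-4^{-k}\quad\text{for}\ \ \tfrac14\le t\le2^{j_k-1}. \tag{3.3}
\]
Consequently, with $t_0=\frac14$,
\[
T(2^{k-1})\le2^{j_k}\le2\,T(2^{k+3}). \tag{3.4}
\]
}

{\bf Proof.} Modulo 1, only the terms with $i>j_k$ contribute to $2^{j_k}X$. Hence, by (3.1),
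$$
\rho(2^{j_k})^2\le2\sum_{i>j_k}4^{j_k-i}p_i\le2\sum_{l\ge k}\Big(\frac13+1\Big)4^{-l}<4^{1-k}.
$$
Next, all factors of the product
$$
f(2\pi t)=\prod_{i\ge0}\big(1-2p_i\sin^2(\pi2^{-i}t)\big)
$$
lie in $[0,1]$. For $t$ as in (3.3), there is $0\le i\le j_k$ with $\frac14\le2^{-i}t\le\frac12$. The corresponding factor is at most $1-p_i\le1-4^{-k}$. By (2.1), $\rho(t)>2^{-k-3}$ for such $t$, and (3.4) follows. \qed

\vskip4mm
{\bf Proof of Theorem 1.1} (existence). Given an admissible $\ep$, the function $U(s)=1/(s\,\ep(s^2))$ is non-decreasing and grows at most polynomially. Put
$$
j_k=\big[\log_2\big(U(2^k)/U(2)\big)\big],
$$
so that $j_k=O(k)$. By (3.4), the rate $\ep_F$ of (3.2) is equivalent to $\ep$. The minimal choice therefore proves the first assertion of the theorem.

Now assume $c)$. In terms of $s=\sqrt x$ and $\lambda=\log^{q/2}x$, (1.5) says that $U(\lambda s)\ge sU(s)/\lambda$. Hence, with $l(k)=[C\log k]$ and a suitable $C$,
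\[
j_{k+l(k)}\ge j_k+k-l(k) \tag{3.5}
\]
for infinitely many $k$. We will concentrate these increases in single steps. Select an infinite set $K$ of such $k$, so sparse that $j_{k'}+k'+l(k')\le l(k)$ whenever $k'<k$ are in $K$. Define
$$
j_i'=\max\big(\{j_i\}\cup\{j_k+k+l(k):\ k\in K,\ k<i\}\big).
$$
This sequence is non-decreasing, $j_1'=0$, and (3.5) gives
$$
j_i\le j_i'\le j_{i+l(i)}+2\,l(i).
$$
Thus, replacing $j$ with $j'$ changes the argument and the values of $T$ only by logarithmic factors. The new variable (3.2) still has rate $\ep$.

For $k\in K$ we have $j_k'\le j_k+l(k)$, and therefore $j_{k+1}'-j_k'\ge k$. So (3.1) permits $p_{j_{k+1}'}=\frac12$ for all $k\in K$, and then $X$ is continuous. This proves that $c)$ implies $b)$. \qed

\section{Necessity part in Theorem 1.1}

Suppose that $T(s)$ is finite for all $s$. Here and in later sections we write
$$
T_k=T(2^k),\qquad R_k=\frac{T_{k+1}}{T_k}\ge1,\qquad J_k=2^{-k}R_k.
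$$
For real $y$, let $N_k(y)$ be the integer nearest to $T_ky$ (the smaller one in case of a tie). Since $T_{k+1}y=R_kT_ky$,
\[
|N_{k+1}(y)-R_kN_k(y)|\le R_k\|T_ky\|+\|T_{k+1}y\|. \tag{4.1}
\]
When the right-hand side is less than $\frac12$, the integer $N_k(y)$ determines $N_{k+1}(y)$. A law with a continuous component must escape this infinitely often.

\vskip4mm
{\bf Proposition 4.1.} {\sl If $T$ is finite and $F$ is not purely discrete, then
$$
\sum_{k=1}^\infty J_k^2=\infty.
$$
}

{\bf Proof.} Assume that the series converges. At $y=Y$, the right-hand side of (4.1) has $L^2$-norm at most $2^{-k}R_k+2^{-k-1}\le2J_k$. It therefore tends to zero almost surely. So, with probability one, for all $k$ beyond a random index, $N_{k+1}(Y)$ is the unique integer nearest to $R_kN_k(Y)$.

There are only countably many integer sequences which eventually obey this recursion, since each of them is determined by a finite initial segment. Moreover, $\|T_kY\|\to0$ almost surely and $T_k\ge t_0$, so that $Y=\lim N_k(Y)/T_k$. Hence $\P\{X-X'\in S\}=1$ for a countable set $S$. By Fubini's theorem, $\P\{X\in x'+S\}=1$ for some $x'$, a contradiction. \qed

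\vskip4mm
In particular, under the same hypotheses,
\[
T_{k+1}\ge\frac{2^k}k\,T_k\quad\text{for infinitely many } k. \tag{4.2}
\]
Taking logarithms, we conclude that
\[
b\ge a+1\quad\text{whenever $F$ is not purely discrete.} \tag{4.3}
\]
(If $T$ takes the value $\infty$, then $a=b=\infty$.)

\vskip4mm
{\bf Proof of Theorem 1.1} (conclusion). Clearly $b)$ implies $a)$. Assume $a)$. By Proposition 2.2, $T$ is finite and $\ep$ is equivalent to $\ep_F$. For $x=4^k$ with $k$ as in (4.2),
$$
\frac{\ep_F(4x)}{\ep_F(x)}=\frac{T_k}{2T_{k+1}}\le\frac k{2\sqrt x}.
$$
By (2.5), $\ep_F(x\log^3x)\le\ep_F(x)/\sqrt x$ when such $x$ is large.

To pass to $\ep$, choose $q$ such that $\ep_F(u\log^qu)\le\ep(u)\le\ep_F(u\log^{-q}u)$ for large $u$, and put $z=x\log^{-q}x$. Then
$$
\ep(z\log^{2q+4}z)\le\ep_F(x\log^3x)\le\frac{\ep_F(x)}{\sqrt x}\le\frac{\ep(z)}{\sqrt z},
$$
which is $c)$. \qed

\section{Diophantine inequalities}

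For discrete laws, Proposition 4.1 is replaced by the following statement. It is a version for distributions of the inequality for best approximations in [N-P-R].

\vskip4mm
{\bf Lemma 5.1.} {\sl Let $2\le r<\infty$. Suppose that $F$ is discrete of rank at least $r$, and that $T$ is finite. There is $c>0$ such that, for every large $k_0$, one can find indices $k_0\le k_1<\dots<k_{r-1}$ with
\[
T_{k_1}J_{k_1}J_{k_2}\cdots J_{k_j}\ge c,\qquad j=1,\dots,r-1. \tag{5.1}
\]
}

{\bf Proof.} The variable $Y$ has atoms $y_1,\dots,y_r$ which are linearly independent over $\Q$, and $\|ty_i\|\le C\rho(t)$ for all $t$. Put $y=(y_1,\dots,y_r)$ and $N_k=(N_k(y_1),\dots,N_k(y_r))\in\Z^r$. Then $N_k/T_k\to y$ and, by (4.1), for large $k$,
$$
0<|N_k|\le CT_k,\qquad |N_{k+1}-R_kN_k|\le CJ_k.
$$

The vectors $N_k$, $k\ge k_0$, span $\R^r$. Otherwise they would lie in a rational hyperplane, and so would $y$. For $1\le j\le r-1$, let $k_j$ be the largest index for which the span $L_j$ of $N_{k_0},\dots,N_{k_j}$ has dimension $j$. Since $N_{k_j}\in L_j$,
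$$
0<{\rm dist}(N_{k_j+1},L_j)\le CJ_{k_j}.
$$
Thus $N_{k_1},N_{k_1+1},N_{k_2+1},\dots,N_{k_j+1}$ are linearly independent, and they span a parallelepiped of $(j+1)$-dimensional volume at most $CT_{k_1}J_{k_1}\cdots J_{k_j}$. The square of this volume is a Gram determinant of integer vectors, so it is at least 1. \qed

\vskip4mm
{\bf Proposition 5.2.} {\sl If $F$ has rank $r\ge2$ and $b<\infty$, then $b\ge1$ and $(1.6)$ holds.}

\vskip2mm
{\bf Proof.} For $r=\infty$, (1.6) means $b\ge a+1$, and the case of non-discrete $F$ is covered by (4.3). It remains to prove (1.6) for finite $r$ and discrete $F$ of rank at least $r$, since we may then let $r\to\infty$.

Put $v_k=\log_2T_k$, so that $v_k\to\infty$. Fix $b'>b$ and $0\le a'<a$ (or $a'=0$ if $a=0$), and let $\theta=a'/b'$. For large $k$ we have $v_k\ge a'k$ and $v_{k+1}\le b'k$, whence
\[
k\ge v_{k+1}/b',\qquad v_k\ge\theta\,v_{k+1}. \tag{5.2}
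\]
By (5.1), the quantities
$$
h_j=v_{k_1}+\sum_{i=1}^j\big(v_{k_i+1}-v_{k_i}-k_i\big)
$$
are bounded from below, uniformly in $k_0$. Set $S_j=(1+\theta+\dots+\theta^{j-1})/b'$. We claim that, for $j\le r-1$ and all large $k_0$,
\[
h_j\le(1-S_j)\,v_{k_j+1},\qquad S_j\le1. \tag{5.3}
\]
The second inequality follows from the first by letting $k_0\to\infty$. For $j=1$, the first one is immediate from (5.2). Assume (5.3) for some $j<r-1$, and write $k=k_{j+1}$. Since $v_{k_j+1}\le v_k$ and $0\le S_j\le1$,
$$
h_{j+1}\le(1-S_j)v_k+v_{k+1}-v_k-k
\le\Big(1-\theta S_j-\frac1{b'}\Big)v_{k+1}=(1-S_{j+1})\,v_{k+1}.
$$
This proves the claim. Now let $a'\to a$ and $b'\to b$ in $S_{r-1}\le1$. \qed

\vskip4mm
{\bf Proof of Corollary 1.3.} Here $a=b=2\gamma-1$. By Proposition 5.2, the rank is finite and $b\ge r-1$, which is trivial for $r=1$. So $F$ is discrete and $r\le2\gamma$.

If $F$ has finitely many atoms, then $Y$ takes finitely many values in a group $\Z y_1+\dots+\Z y_r$ with $y_1>0$. By Dirichlet's theorem, for every integer $M\ge1$, there is a positive integer $l\le M^{r-1}$ with $\|ly_i/y_1\|\le1/M$ for all $i$. Then $\rho(l/y_1)\le C/M$. Hence $T(s)\le Cs^{r-1}$ for large $s$, and $b\le r-1$. \qed

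\section{Distributions with prescribed exponents}

To complete the proof of Theorem 1.2, we realize every pair $(a,b)$ allowed there.

First, for any $0\le a\le b\le\infty$, there are integers $0=j_1\le j_2\le\dots$ such that
\[
\liminf_{k\to\infty}\frac{j_k}k=a,\qquad\limsup_{k\to\infty}\frac{j_k}k=b,\qquad j_k=O(k^2). \tag{6.1}
\]
If $a=\infty$, take $j_k=k^2-1$ and let $K$ be the set of all positive integers. Otherwise, put
$$
j_{k+1}=\max\{j_k,[ak]\}+\big[k\min\{b-a,k\}\big]\,1_K(k),
$$
where the infinite set $K$ is chosen inductively, so sparse that $j_k/k\to a$ along $K$. If $b\ge a+1$ (which includes $b=\infty$), then in addition
\[
j_{k+1}-j_k\ge k\qquad(k\in K). \tag{6.2}
\]

\vskip2mm
{\it Rank one and infinite rank.} By (3.4) and (6.1), the variable (3.2) has exponents $(a,b)$. The minimal choice gives rank one. When $b\ge a+1$, (6.2) permits $p_{j_{k+1}}=\frac12$ on $K$, which gives a continuous law.

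\vskip2mm
{\it Finite rank $r\ge2$, with $b\ge a+1$.} The numbers $y=\sum_{l\in K'}2^{-j_{l+1}}$, where $K'\subset K$, form an uncountable set. By (6.2), each of them satisfies
$$
\|2^{j_k}y\|\le\sum_{l\ge k}2^{-l}=2^{1-k}\qquad(k\ge1).
$$
Choose $y_2,\dots,y_r$ in this set so that $1,y_2,\dots,y_r$ are linearly independent over $\Q$. Add $\pm y_2\pm\dots\pm y_r$, with independent symmetric signs, to the variable of rank one just constructed. The sum has rank $r$. The first bound in (3.3) persists up to a constant factor, and the second one persists since $|f|$ can only decrease. So the exponents are unchanged.

\vskip2mm
{\it Finite rank $r\ge2$, with $b<a+1$.} Now $0<a\le b<\infty$. For a vector $y=(1,y_2,\dots,y_r)$, let $\|ty\|=\max_i\|ty_i\|$ and
$$
T_y(s)=\min\{t\ge1/2:\ \|ty\|\le1/s\}.
$$
Restricting $t$ to integers affects $s$ only by a constant factor. So the limits (2.2) for $T_y$ are $1/\lambda$ and $1/\widehat\lambda$, where $\lambda$ and $\widehat\lambda$ are the ordinary and uniform exponents of simultaneous approximation to $y_2,\dots,y_r$. We use the existence part of Theorem 1 in [M-M]: every pair with
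$$
\frac1{r-1}\le\widehat\lambda\le\lambda<\infty,\qquad
\widehat\lambda\,\sum_{j=0}^{r-2}\big(\widehat\lambda/\lambda\big)^j\le1
$$
occurs for some $y$ whose coordinates are linearly independent over $\Q$. (For $r=2$ this is a classical fact about continued fractions.) Hence we may choose such a $y$ for which $T_y$ has exponents $\min\{a,r-1\}$ and $\min\{b,r-1\}$.

Take integers $0=e_1\le e_2\le\dots$ with $e_k=O(k)$. Put $w_0=1$ and $w_i=4^{-k}$ for $e_k<i\le e_{k+1}$, any remaining $w_i$ being zero. Let $X$ vanish with probability $\frac12$, and otherwise take the values $\pm2^{-i}y_l$ ($1\le l\le r$, $y_1=1$) with probabilities proportional to $w_i$. This law has rank $r$ and $f\ge0$. By (2.1), $\rho(t)^2$ is comparable to
$$
\psi(t)=\sum_{i\ge0}w_i\,\|2^{-i}ty\|^2.
$$
We claim that the numbers $V_k=2^{e_k}\,T_y(2^{k+e_k})$ satisfy, for large $k$,
\[
T\big(c\,2^k/\sqrt k\,\big)\le V_k\le T(C2^k). \tag{6.3}
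\]
The left inequality holds because
$$
\psi(V_k)\le\sum_{i\le e_k}4^{-i-k}+\sum_{i>e_k}w_i\le Ck\,4^{-k}.
$$
For the right one, let $t\ge t_0$ and $\psi(t)\le4^{-k}/100$. Then $ty$ is within $2^{-k}/10$, in the maximum norm, of a vector $N\in\Z^r$ with positive first coordinate. Also $\|2^{-i}ty\|\le1/10$ for $i\le e_k$. If $1\le i\le e_k$ and $2^{-(i-1)}N\in\Z^r$, then $2^{-i}N$ belongs to $\frac12\Z^r$ and lies within $1/5$ of $\Z^r$, so it is an integer vector. By induction, $2^{-e_k}N\in\Z^r$. Hence $t'=2^{-e_k}t$ satisfies $t'\ge\frac12$ and $\|t'y\|\le2^{-k-e_k}$, which gives $t\ge V_k$.

By (6.3), the exponents of $X$ are the lower and upper limits of $\frac1k\log_2V_k$. It remains to choose $e_k$. Put $\kappa=(b-r+1)/r$.

If $b\le r-1$, take $e_k=0$.

If $a\ge r-1$, then $\log_2V_k=(r-1)k+re_k+o(k)$. Take for $e_k$ the sequence (6.1) with limits $(a-r+1)/r$ and $\kappa$.

If $a<r-1<b$, keep $e_k$ constant, except that it is reset to $[\kappa k]$ on an infinite set $K$. Then
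$$
a-o(1)\le\frac1k\log_2V_k\le\kappa+(r-1)(1+\kappa)+o(1)=b+o(1).
$$
The sequence $k+[\kappa k]$ has bounded gaps, so $K$ may be chosen such that $\log_2T_y(2^{k+[\kappa k]})\sim(r-1)(1+\kappa)k$ along $K$. The upper limit is then $b$. While $e_k$ stays constant, $\frac1k\log_2V_k$ eventually comes arbitrarily close to $a$. Hence the lower limit is $a$ if $K$ is sparse enough. Theorem 1.2 is proved. \qed

\section{Dimensions of singular distributions}

We use the standard description of the packing dimension of a set ([F], Chapter 2). It is the infimum of those $\kappa$ for which the set can be covered by countably many bounded sets of upper box dimension at most $\kappa$.

Let $s_k\ge2^k$, $t_k=T(s_k)<\infty$ and $0<\theta<1$. By Chebyshev's inequality, the probabilities $\P\{\|t_kY\|>s_k^{-\theta}\}$ are summable. By the Borel-Cantelli lemma and Fubini's theorem, some translate of $F$ is therefore concentrated on the set of those $y$ for which
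\[
\|t_ky\|\le s_k^{-\theta}\quad\text{for all large } k. \tag{7.1}
\]

\vskip2mm
{\bf Lemma 7.1.} {\sl If $a<\infty$, then $d\le\frac a{a+1}\,D$.}

\vskip2mm
{\bf Proof.} Fix $a'>a$ and $D'>D$, and choose $s_k\ge2^k$ with $t_k\le s_k^{a'}$. A translate of $F$ is carried by countably many bounded sets $E$ of upper box dimension less than $D'$, on each of which (7.1) holds from a fixed index on. Such a set is covered by $Ct_k^{D'}$ intervals of length $1/t_k$. By (7.1), it is also covered by $3Ct_k^{D'}$ intervals of length $2s_k^{-\theta}/t_k$. For $0<\delta\le D'$, the sum of the $\delta$-th powers of these lengths is $O\big(s_k^{a'(D'-\delta)-\theta\delta}\big)$. It tends to zero when $\delta>a'D'/(a'+\theta)$. Now let $a'\to a$, $D'\to D$ and $\theta\to1$. \qed

\vskip4mm
{\bf Lemma 7.2.} {\sl If $b<\infty$, $0<\kappa<1$ and $(1-\kappa)(b-a)<1$, then $D\le\kappa$.}

\vskip2mm
{\bf Proof.} Take $s_k=2^k$ and $(1-\kappa)(b-a)<\theta<1$. Since $R_k\le2^{(b-a+o(1))k}$, for large $k$ we have
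\[
2^{-\theta k}R_k^{1-\kappa}\le1/8. \tag{7.2}
\]
It suffices to bound, for each large $k_0$, the upper box dimension of the set $E$ of all $y\in[-k_0,k_0]$ with $\|T_ky\|\le2^{-\theta k}$ for $k\ge k_0$.

Let $M_k$ be the number of values of $N_k$ on $E$. By (4.1) and (7.2), $|N_{k+1}-R_kN_k|\le R_k^\kappa/4$ on $E$. Given $N_k$, this leaves at most $[R_k^\kappa/2]+1\le R_k^\kappa$ values for $N_{k+1}$. Hence $M_k\le CT_k^\kappa$.

The set $E$ is covered by $M_k$ intervals of length $2\ell_k$, where $\ell_k=2^{-\theta k}/T_k$ decreases to zero. Let $\ell_{k+1}\le\ell\le\ell_k$, and count the intervals of length $2\ell$ needed to cover $E$. If $\ell\le1/T_{k+1}$, their number is at most $M_{k+1}\le C\ell^{-\kappa}$. Otherwise, by (7.2), it is at most
$$
2M_k\,\frac{\ell_k}\ell\le C\,2^{-\theta k}(T_k\ell)^{\kappa-1}\ell^{-\kappa}
\le C\,2^{-\theta k}R_k^{1-\kappa}\ell^{-\kappa}\le C\ell^{-\kappa}.
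$$
So $E$ has upper box dimension at most $\kappa$. \qed

\vskip4mm
{\bf Proof of Theorem 1.4.} If $b<\infty$, then $b-a\ge1$ by (4.3), and Lemma 7.2 gives $D\le1-\frac1{b-a}$. If $D>0$, Lemma 7.1 gives $a\ge d/(D-d)$. By Proposition 2.2, these are the bounds (1.7).

For the equality case, let $0\le d<D<1$, and put
$$
a_0=\frac d{D-d},\qquad b_0=a_0+\frac1{1-D}.
$$
Choose increasing positive integers $u_k$ with $u_k/u_{k+1}\to a_0/b_0$, and let $v_{k+1}=[b_0u_k]$. Then $v_k/u_k\to a_0$ and $u_k\sim(1-D)(v_{k+1}-v_k)$. Let $I$ be the union, over large $k$, of the integer intervals $(v_k+u_k,\,v_{k+1}]$. It has $(D+o(1))\,v_k$ elements up to $v_k$. Its upper density is therefore $D$, and its lower density is $Da_0/(a_0+1)=d$. Consider
\[
X=\sum_{i\in I}2^{-i}\Big(\omega_i-\frac12\Big), \tag{7.3}
\]
where the $\omega_i$ are independent and uniform on $\{0,1\}$.

An interval of radius $2^{-j}$ around any point of the support has mass comparable to $2^{-|I\cap[1,j]|}$. So the lower and upper local dimensions of $F$ are everywhere $d$ and $D$ on the support, and these are its Hausdorff and packing dimensions ([F], Chapter 10).

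Furthermore, $\|2^{v_k}Y\|\le2^{-u_k}$, so that $T(s)\le2^{v_k}$ for $s\le2^{u_k}$ and large $k$. Thus $a\le\lim v_k/u_k=a_0$ and $b\le\lim v_{k+1}/u_k=b_0$. The reverse inequalities follow from (1.7). \qed

\vskip4mm
Lemma 7.1 does not use higher moments. Together with (2.3), it shows that (1.1) holds whenever $\beta_{m+1}<\infty$ and $d>\frac{m-2}{m-1}\,D$. In particular, $\Delta_{n,3}=O(1/n)$ for every law with a finite fourth moment and Hausdorff dimension greater than $\frac12$. Cram\'er's condition may fail even when $d=D=1$, as (7.3) shows for a set $I$ of density one with unbounded gaps.

\section{Rates along subsequences and special values of $\alpha$}

{\bf Lemma 8.1.} {\sl The quantity $\limsup_{s\to\infty}T(s)/s$ is positive if $r\ge2$, and infinite if $r\ge3$.}

\vskip2mm
{\bf Proof.} We may assume that $T$ is finite. Since $T_kJ_k=2^{-k}T_{k+1}$, it suffices to prove the same assertions for $\limsup_kT_kJ_k$.

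Let $F$ be discrete. Positivity is (5.1) with $j=1$. If $r\ge3$ and $T_kJ_k$ were bounded, then $J_k\to0$, contradicting (5.1) with $j=2$.

Let $F$ be non-discrete, and suppose that $J_k\le C/T_k$. The indices with $R_k\le2$ make a finite contribution to $\sum J_k^2$. Along the other indices, $T_k$ grows at least geometrically, so their contribution is finite too. This contradicts Proposition 4.1. \qed

\vskip4mm
By (2.3) with $m=3$,
$$
\frac n{\sqrt{\log n}}\ \Delta_{n,3}\le\frac C{\sqrt{\log n}}+\frac{Cs_n}{T(s_n)}.
$$
Since $s_{n+1}/s_n\to1$ and $T$ is monotone, Lemma 8.1 yields (1.8), with limit zero for $r\ge3$. The last assertion of Theorem 1.5 holds already in the model considered in Section 7 of [Bo1].

\vskip4mm
{\bf Proposition 8.2.} {\sl Let $\alpha\in(0,1)$ be an irrational number whose continued fraction denominators satisfy $q_{k+1}\ge q_k^2$. If $X=\pm1\pm\alpha$ with independent symmetric signs, then $\Delta_{n,3}\ge c\sqrt{\log n}/n$ for all large $n$.}

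\vskip2mm
{\bf Proof.} Here $\Phi_3=\Phi$ and $f(t)=\cos t\,\cos(\alpha t)$. Let $w\ge0$ be a smooth function supported on $[-\frac12,\frac12]$ and equal to 1 near zero, and let $\widehat w(x)=\int e^{iux}w(u)\,du$. For $t\ge\pi$,
$$
\int\Big(f(t+u)^n-e^{-n\sigma^2(t+u)^2/2}\Big)w(u)\,du
=\int e^{itx}\,\widehat w(x)\ d(F_n-\Phi)\Big(\frac x{\sigma\sqrt n}\Big).
$$
Integration by parts bounds the right-hand side in absolute value by $Ct\,\Delta_{n,3}$.

Take $t=\pi q_k$ with $k$ large, and recall that $\|q_k\alpha\|\le1/q_{k+1}$. For $|u|\le\frac12$, the function $f(t+u)$ has constant sign. Since $\cos z\ge e^{-z^2}$ on $[-1,1]$, it satisfies
$$
|f(t+u)|\ge\exp\{-3u^2-20/q_{k+1}^2\}.
$$
Consequently,
$$
q_k\,\Delta_{n,3}\ge\frac c{\sqrt n}\,\exp\{-20n/q_{k+1}^2\}-Ce^{-n}.
$$
Given a large $n$, let $k$ be the largest index with $q_k\le20\sqrt{n/\log n}$. If $q_{k+1}\ge\sqrt n$, the exponential factor is at least $e^{-20}$, and the assertion follows. Otherwise $q_k\le n^{1/4}$, while the exponential factor is at least $n^{-1/20}$ by the choice of $k$. In this case $\Delta_{n,3}\ge cn^{-4/5}$, which is stronger. \qed

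\vskip4mm
{\bf Remarks.} In Theorem 1.5 it is not enough that $F$ be non-lattice. Take the minimal choice in (3.2), with $j_k\to\infty$ and $j_k=o(k)$. This law is non-lattice, and $\Delta_{n,3}=n^{-1/2-o(1)}$ by Lemma 2.1 and (3.4).

For finite rank $r\ge2$, we have determined all possible pairs of exponents, but not all possible rates as in Theorem 1.1. Nor have we addressed the decay faster than any power which may occur when $\gu=\infty$.

\end{document}
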